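\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{{\rm Tr}^{n}_{m}}

\begin{document}

\title{A short proof for the APN functions constructed through relative trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} In 2021, Zheng, Kan, Li, Peng and Tang [arXiv:2101.11535] gave seven conditions on $(s,b,c)$ under which $a\Tr(bx^3)+a^q\Tr(cx^{2^s+1})$ is almost perfect nonlinear (APN) over $\F_{2^n}$, where $n=2m$, $m$ is odd, $q=2^m$ and $a\notin\F_q$. We give a short proof of their theorem that relies on no earlier result. Two of the conditions are immediate. Each of the other five forces a cross-ratio $R$ of four conjugates of a field element to lie in $\F_q$, and the factorization of $R+1$ then makes a non-cube a cube. The same argument works with $x^{2^i+1}$, $\gcd(i,n)=1$, in place of $x^3$. One condition is misprinted in the arXiv statement: we prove it in the form used in the original proof, and show that the printed form is false. We also derive the two hexanomial families of the same paper from a single identity.

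\section{Introduction}

A function $f$ over $\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if, for each $d\neq0$, the map $x\mapsto f(x+d)+f(x)$ takes no value more than twice. Such functions resist differential cryptanalysis as well as possible, and few infinite families of them are known.

Let $n=2m$ with $m$ odd, $q=2^m$ and $\Tr(x)=x+x^q$. Starting from the APN quadrinomials of Budaghyan, Helleseth and Kaleyski \cite{BHK}, Zheng, Kan, Li, Peng and Tang \cite{Z} studied the functions
\begin{equation}\label{form}
f(x)=a\Tr(F(x))+a^q\Tr(G(x)),\qquad a\in\F_{2^n}\setminus\F_q,
\end{equation}
with $F$ and $G$ quadratic. Their main theorem \cite[Theorem 3.3]{Z} lists seven cases in which $F(x)=bx^3$ and $G(x)=cx^{2^s+1}$ give an APN function. It contains the quadrinomials of \cite{BHK}, as well as the family
\[
a\Tr(bx^3)+a^q\Tr(b^3x^9),\qquad b\text{ not a cube}.
\]
Their proof treats the cases separately, and four of them rest on results from other papers; see Table \ref{tab}.

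\begin{table}[h]
\centering
\caption{The seven cases of \cite[Theorem 3.3]{Z} and their proofs}
\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Case & $s \bmod n$ & Proof in \cite{Z} & Proof here\\
\hline
i) & $m-2$ & uses \cite[Lemma 1]{BHK} & Lemma \ref{key}, $k=m-1$\\
ii) & $(m-2)^{-1}$ & refers to the proof of \cite[Theorem 2]{BHK} & i) and symmetry\\
iii) & $3$ & polar decomposition and \cite[Theorem 7]{KM} & Lemma \ref{key}, $k=2$\\
iv) & $3^{-1}$ & a separate lemma & iii) and symmetry\\
v) & $m$ & direct & as in \cite{Z}\\
vi) & $m+2$ & uses \cite[Lemma 1]{BHK} & Lemma \ref{key}, $k=m+1$\\
vii) & $n-1$ & direct & as in \cite{Z}\\
\hline
\end{tabular}
\end{table}

The journal version \cite{Zj} allows $F(x)=bx^{2^i+1}$. We have not consulted its text, and all statement numbers and comparisons refer to \cite{Z}. Closely related bivariate families are due to G\"olo\u{g}lu \cite{G} and to Calderini, Li and Villa \cite{CLV}. Very recently, Calderini \cite[Theorems A and 6.1]{C} gave another proof of the case $s=3i$. It passes to a bivariate form and uses projective polynomials without roots, a trace evaluation of Helleseth and Kholosha, and six auxiliary identities.

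In this paper all five nontrivial cases are deduced from the classical cross-ratio (or Pl\"ucker) relation, which in characteristic two reads
\begin{equation}\label{pl}
(X+W)(Y+Z)+(X+Y)(Z+W)=(X+Z)(Y+W).
\end{equation}
We apply it once, to four conjugates of an element of $\F_{2^n}$. Beyond this we need only the fact that the nonzero cubes form a subgroup of index $3$ containing $\F_q^*$. We treat a general exponent $2^i+1$, since it takes no extra work and turns two of the cases into mirror images of two others.

Several ideas come from earlier work. The criterion in Lemma \ref{crit} is \cite[Lemma 2.1]{Z}, and the strategy of showing that $x+x^2$ is a cube is that of \cite{BHK,Z}. The closest precursor of our Lemma \ref{key} is \cite[Lemma 3.2]{Z}, whose proof adds $1$ to a quotient and factors the result. In other variables this is our case $k=2i$, although in \cite{Z} it serves only for case iv). An identity of the same shape as that case also appears in \cite[Eq.~(6)]{C}, where it is used to factor a linearized polynomial. What we add is the observation that the quotient is a cross-ratio, and that varying the four points covers all five cases. This removes the need for the results of \cite{BHK} and \cite{KM}.

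Section II fixes the notation and proves the criterion. Section III-A proves the main theorem. Section III-B, which is not needed for the main theorem, treats the hexanomials of \cite{Z}. Section IV concludes.

\section{Preliminaries}

From now on $n=2m$ with $m\geq1$ odd, and $q=2^m$. In a power $z^{2^j}$ with $z\in\F_{2^n}$, the integer $j$ is read modulo $n$. A \emph{cube} means a cube in $\F_{2^n}$. Since $2^j\equiv(-1)^j\pmod 3$, the nonzero cubes have index $3$ in $\F_{2^n}^*$, and the following hold.
\begin{itemize}
\item Every element of $\F_q$ is a cube, because $3\nmid q-1$.
\item If $j$ is odd, then $z^{2^j+1}$ is a cube for every $z$.
\item If $z$ is a non-cube and $3\nmid r$, then $z^r$ is a non-cube. This applies to $r=2^j+1$ with $j$ even.
\end{itemize}

Let $f$ be \emph{quadratic} with $f(0)=0$, that is, a linear combination of monomials $x^{2^j+2^l}$. The map
\[
\Delta_{d,f}(x)=f(dx+d)+f(dx)+f(d)
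\]
is additive and vanishes on $\F_2$. So $f$ is APN exactly when its kernel is $\F_2$ for all $d\neq0$. For the monomial $x^{2^j+1}$, the value of this map is
\[
D_j=D_j(d,x):=d^{2^j+1}(x+x^{2^j}).
\]
Note that $D_m\in\F_q$ and $D_{-j}^{2^j}=D_j$. If $d\neq0$, $x\notin\F_2$ and $\gcd(j,n)=1$, then $D_j\neq0$.

\begin{lem}\label{crit}
Let $F$ and $G$ be quadratic with $F(0)=G(0)=0$. The function \eqref{form} fails to be APN if and only if $\Delta_{d,F}(x)$ and $\Delta_{d,G}(x)$ both lie in $\F_q$ for some $d\neq0$ and $x\notin\F_2$.
\end{lem}

\begin{proof}
If $a^q=\lambda a$ with $\lambda\in\F_q$, then $a=\lambda^2a$, so $\lambda=1$ and $a\in\F_q$, which is excluded. Thus $a$ and $a^q$ are linearly independent over $\F_q$. Hence $\Delta_{d,f}(x)=a\Tr(\Delta_{d,F}(x))+a^q\Tr(\Delta_{d,G}(x))$ vanishes exactly when both traces do, and the kernel of $\Tr$ is $\F_q$.
\end{proof}

\section{The infinite families of APN functions}

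\subsection{Two functions of Gold type}

The main theorem rests on one lemma.

\begin{lem}\label{key}
Let $\gcd(i,n)=1$ and $\gcd(k,n)=2$, and let $d\in\F_{2^n}^*$ and $x\in\F_{2^n}\setminus\F_2$. If
\[
R_k:=\frac{D_{k+i}\,D_{k-i}^{2^i}}{D_i^{2^k+1}}
\]
lies in $\F_q$, then $D_i$ is a cube.
\end{lem}

\begin{proof}
Write $x_j=x^{2^j}$. Since $i$ is odd, $d^{2^i+1}$ is a cube, so it suffices to show that $x_0+x_i$ is a cube. The powers of $d$ in $R_k$ cancel, and \eqref{pl} gives
\[
R_k+1=\frac{(x_0+x_{k+i})(x_i+x_k)}{(x_0+x_i)(x_k+x_{k+i})}+1
=\frac{(x_0+x_k)(x_i+x_{k+i})}{(x_0+x_i)(x_k+x_{k+i})}
=\frac{(x_0+x_k)^{2^i+1}}{(x_0+x_i)^{2^k+1}}.
\]
If $x_0=x_k$, then $x\in\F_4\setminus\F_2$ and $x_0+x_i=1$. Otherwise the last numerator and $R_k+1\in\F_q^*$ are nonzero cubes. Then $(x_0+x_i)^{2^k+1}$ is a cube, and since $k$ is even, so is $x_0+x_i$.
\end{proof}

For $i=1$ the next theorem gives \cite[Theorem 3.3]{Z}, with the cases in the same order. See Remark \ref{misprint} for the wording of iv).

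\begin{thm}\label{main}
Let $n=2m$ with $m$ odd, and $q=2^m$. Let $i$ be a positive integer with $\gcd(i,n)=1$, and put $\sigma=2^i$. Let $a\in\F_{2^n}\setminus\F_q$ and $b,c\in\F_{2^n}^*$. Then
\[
f(x)=a\Tr(bx^{2^i+1})+a^q\Tr(cx^{2^s+1})
\]
is APN over $\F_{2^n}$ in each of the following cases, where congruences are modulo $n$:

i) $s\equiv m-2i$, $b$ is a non-cube, and $c^{\sigma^2}/b^{\sigma-1}\in\F_q$;

ii) $(m-2)s\equiv i$, $b$ is a non-cube, and $c^{2^s-1}/b^{2^{2s}}\in\F_q$;

iii) $s\equiv 3i$, $b$ is a non-cube, and $c/b^{\sigma^2-\sigma+1}\in\F_q$;

iv) $3s\equiv i$, $b$ or $c$ is a non-cube, and $c^{2^{2s}-2^s+1}/b\in\F_q$;

v) $s\equiv m$, $b$ is a non-cube, and $c\notin\F_q$;

vi) $s\equiv m+2i$, $b$ is a non-cube, and $b^{\sigma-1}c\in\F_q$;

vii) $s\equiv -i$ and $c^{\sigma}/b\notin\F_q$.
\end{thm}

\begin{proof}
Suppose that $f$ is not APN. By Lemma \ref{crit}, there are $d\neq0$ and $x\notin\F_2$ with
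\begin{equation}\label{sys}
bD_i\in\F_q,\qquad cD_s\in\F_q.
\end{equation}
Thus $D_s\in c^{-1}\F_q$ and $D_i\in b^{-1}\F_q^*$. As $D_i^{q+1}\in\F_q^*$, we also have $D_i^q\in b\,\F_q^*$. Note that $D_i$ is a cube only if $b$ is.

\emph{Cases i), iii), vi).} Take $k=m-i$, $2i$, $m+i$, respectively. Each of these is even and coprime to $m$, so $\gcd(k,n)=2$. Using $D_m\in\F_q$, we get
\begin{align*}
\text{i)}&\quad R_{m-i}^{\sigma}=\frac{D_m^{\sigma}D_s^{\sigma^2}}{D_i^{q+\sigma}}\in\frac{b^{\sigma-1}}{c^{\sigma^2}}\,\F_q=\F_q,\\
\text{iii)}&\quad R_{2i}=\frac{D_s}{D_i^{\sigma^2-\sigma+1}}\in\frac{b^{\sigma^2-\sigma+1}}{c}\,\F_q=\F_q,\\
\text{vi)}&\quad R_{m+i}=\frac{D_sD_m^{\sigma}}{D_i^{q\sigma+1}}\in\frac{1}{b^{\sigma-1}c}\,\F_q=\F_q.
\end{align*}
In each case $R_k\in\F_q$. By Lemma \ref{key}, $D_i$ is a cube, a contradiction.

\emph{Cases ii), iv).} Either congruence implies $\gcd(s,n)=1$. In ii), $s$ is odd, so $i\equiv m-2s$; and $c$ is a non-cube because $b^{2^{2s}}$ is. In iv), $c$ is a non-cube, since otherwise $b$ would be a cube too. So interchanging $(i,b)$ and $(s,c)$, which preserves \eqref{sys}, turns ii) into i) and iv) into iii).

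\emph{Case v).} Both $D_m$ and $cD_m$ lie in $\F_q$, so $D_m=0$. Then $x\in\F_q$, and $D_i=d^{\sigma+1}(x+x^{\sigma})$ is a cube, a contradiction.

\emph{Case vii).} Here $D_s^{\sigma}=D_i$, so $c^{\sigma}/b=(cD_s)^{\sigma}/(bD_i)\in\F_q$, a contradiction.
\end{proof}

\begin{rmk}\label{misprint}
Let $i=1$ and $K=2^{2s}-2^s+1$. The proof of case iv) in \cite{Z} assumes that $b$ is a non-cube and $c^K/b\in\F_q$. Since $3\mid K$, no such pair exists, in agreement with \cite[Remark 3.8]{Z}. Our case iv) includes this hypothesis and is not vacuous. The \emph{statement} in \cite{Z} has $c/b^K\in\F_q$ instead. This must be a misprint, because that version is false for $m=7$, $s=5$, $K=993$, as we now show.

Let $\omega\in\F_4\setminus\F_2$; it is a non-cube, as $2^{14}-1=3\cdot43\cdot127$. The elements $\omega+\omega^2z$ with $z\in\F_q^*$ represent, once each, the $129$ cosets of $\F_q^*$ in $\F_{2^{14}}^*$ except those of $\omega$ and $\omega^2$. Hence
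\[
S=\{z\in\F_q^*:\ \omega+\omega^2z\text{ is a cube}\}
\]
has $43$ elements. Modulo $127$ we have $31^9\equiv16$ and $31^{21}\equiv19$, so $31$ has order $63$. The permutation $z\mapsto z^{31}$ of $\F_q^*$ therefore has cycles of lengths $1,63,63$, and $S$ is not a union of cycles. Choose $z\in\F_q^*\setminus S$ with $z^{31}\in S$, and put $x=\omega z$. Then $x+x^2=z(\omega+\omega^2z)$ is a non-cube, while $x+x^{32}=z(\omega+\omega^2z^{31})$ is a nonzero cube. Since $3K-33=2946$ and $\gcd(2946,2^{14}-1)=3$, there is a $d\neq0$ with
\[
d^{3K-33}=(x+x^{32})/(x+x^2)^{K},
\]
that is, $D_5=D_1^K$. Now $b=1/D_1$ is a non-cube, and with $c=b^K$ we have $bD_1=cD_5=1$. By Lemma \ref{crit}, $f$ is not APN.
\end{rmk}

\subsection{A Gold function and a quadratic binomial}

The hexanomials of \cite{Z} depend on the following result, which is \cite[Theorem 3.10]{Z}. Its original proof fills the appendix of that paper, and uses Williams' criterion for cubics \cite{W} together with an identity found by computer. We use instead the classical device, associated with Sylvester, of writing a cubic as a combination of two cubes.

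\begin{thm}\label{cubic}
Let $x\in\F_{2^n}$ be such that $t=x+x^2$ is a non-cube, and let $h=x+x^q$. Put
\[
A_1=t^{2-2q}(h+t+t^2),\quad B_1=t+t^2,\qquad A_2=t^{-q}(h+t+t^2),\quad B_2=1+t.
\]
Then, for $j=1,2$, the polynomial $P_j(y)=A_jy^3+B_jy^2+B_j^qy+A_j^q$ has no root in $\F_{2^n}$.
\end{thm}

\begin{proof}
Since $P_1(y)=t^{2q-1}P_2(t^{1-q}y)$, it suffices to treat $P_2$. As $t\notin\F_q$, we have $h\neq0$. Put $w=t+h$. Then $t^q=t+h+h^2$ and $w^q=t+h^2$, whence
\[
t^{q+2}+w^3=h^2(h+t+t^2),\qquad tw^q+w^2=h^2(1+t),\qquad t^{q+1}+w^{q+1}=h^3.
\]
The first two relations and their $q$-th powers say, coefficient by coefficient, that
\[
h^2P_2(y)=\frac{(ty+w^q)^3}{t}+\frac{(wy+t^q)^3}{t^q}.
\]
A root $y\in\F_{2^n}$ thus satisfies $t^{q-1}(ty+w^q)^3=(wy+t^q)^3$. Since $t^{q-1}$ is a non-cube, this forces $ty=w^q$ and $wy=t^q$. Then $h^3=t^{q+1}+w^{q+1}=0$, a contradiction.
\end{proof}

For completeness we deduce \cite[Corollary 1]{Z}, following the reduction given there.

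\begin{corollary}
Let $a\in\F_{2^n}\setminus\F_q$ and let $b$ be a non-cube. Then $a\Tr(bx^3)+a^q\Tr(gx^5+ex^{4q+1})$ is APN over $\F_{2^n}$ if 1) $g=1$ and $e=b^{2-2q}$, or 2) $g=e=b$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{crit} gives $d\neq0$ and $x\notin\F_2$ such that, with $t=x+x^2$,
\[
\alpha:=bd^3t\in\F_q^*,\qquad \Tr(e^qD_{m+2}^q+gD_2)=0.
\]
In particular $t$ is a non-cube. In the notation of Theorem \ref{cubic}, we have $D_{m+2}^q=d^{q+4}(h+t+t^2)$ and $D_2=d^5(t+t^2)$. Substitute $b=\alpha/(d^3t)$, and put $u=d^5$ in case 1) and $u=d^2$ in case 2). In case $j$) the trace equation becomes
\[
0=\Tr(A_ju^{2-q}+B_ju)=u^{2q-1}P_j(u^{1-q}),
\]
which contradicts Theorem \ref{cubic}.
\end{proof}

\section{Conclusions}

The five nontrivial conditions in the theorem of Zheng, Kan, Li, Peng and Tang have a common meaning. Up to interchanging the two Gold terms, each one places the cross-ratio of $x$, $x^{2^i}$, $x^{2^k}$, $x^{2^{k+i}}$ in $\F_q$ for any nontrivial zero $x$ of $\Delta_{d,f}$, where $k$ is $2i$ or $m\pm i$. The relation \eqref{pl} then proves the APN property, for the quadrinomials of \cite{BHK} and those of \cite{Z} at once. The two hexanomial families follow from a decomposition into two cubes. We have not revisited the computational CCZ-inequivalence results of \cite{Z}.

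\end{document}
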